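# Dicey Games on Graphs: Overlapping Dice and Multiple Objectives Are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team plays a reachability game on a finite graph against the Devil. All states and actions are public. The only secrets are the team's sources of randomness, or *dice*, each visible to a fixed set of players. If the dice are all common, or all private, the value of the game can be computed. What happens in between?

We answer this for every dice structure. The threshold problem is decidable if the maximal sets of players sharing a die are pairwise disjoint, and undecidable in every other case. In particular, three players and two dice suffice for undecidability.

The same method settles a question about two-player games left open in 2013: achievability in turn-based stochastic games with multiple objectives and randomised strategies is undecidable, already with four reachability objectives.

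## 1 Introduction

We borrow our cast from Brice, Henzinger and Thejaswini, who introduced dicey games [1]. Ada, Bertrand, Claude and the Devil each name a bit at the same moment, and the first three win if the four bits coincide. Ada shares a die with Bertrand, and Bertrand shares another with Claude. The bits of Ada and Claude are independent, so the best guarantee for the team is $1/4$.

Now add a preliminary round in which Bertrand names a bit. Everybody hears it, including the Devil, and it has no effect on the rules. This round doubles the value. Bertrand reads a fair bit $x$ from his first die and a fair bit $y$ from his second, and announces $x\oplus y$. The whole team now knows $x$, the Devil has learnt nothing about it, and the team wins with probability $1/2$.

In a game with several rounds, a team can therefore create a common secret, keep it, and disclose it little by little. A one-shot game has no room for this.

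> **Question.** For which patterns of shared randomness can dicey games played on finite graphs be solved?

### 1.1 Our results

Call a dice structure *separated* if the maximal sets of players sharing a die are pairwise disjoint. Call a game *stopping* if it ends with probability 1 however it is played.

**Theorem 1.** *Fix a dice structure, and consider reachability games on finite graphs with public states and actions.*

1. *If the structure is separated, the value is a computable algebraic number. In particular, it can be compared with any rational threshold.*
2. *Otherwise, already for stopping games, deciding whether $\mathsf{val}>1/2$ is $\Sigma^0_1$-complete, and deciding whether $\mathsf{val}\ge 1/2$ is $\Pi^0_1$-complete.*

Our second result involves no dice. In a turn-based stochastic game with targets $T_1,\dots,T_k$ and rational thresholds $t_1,\dots,t_k$, the *achievability problem* asks whether the first player has a randomised, history-dependent strategy that reaches each $T_i$ with probability at least $t_i$, against every strategy of the opponent.

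**Theorem 2.** *The achievability problem is undecidable, already for stopping games with four targets.*

Both proofs rest on one observation. Suppose that a player must write a vector $\xi$ as the average of two vectors, and that we can test the first for membership in $\ker T$ and the second for membership in $\operatorname{im}T$, where $T$ is a linear projection. The second vector is then $2T\xi$. Averaging and convex tests can thus apply linear maps, and randomisation gives no way around them. In Theorem 2, the vector is a promised expected payoff. In Theorem 1, it is the Devil's belief about the team's secret.

### 1.2 Motivation and earlier work

**Shared randomness.** One-shot dicey games have computable algebraic values for every dice structure [1]. On graphs, a common die gives a classical two-player concurrent game. Brice, Henzinger, Montaseri, Shafiee and Thejaswini treat private dice, and place the threshold problem in $\exists\mathbb R$ [2]; see [3] for limit-sure winning. Part 1 of Theorem 1 is essentially their result. Part 2 shows that it extends no further.

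**Distributed synthesis.** Pnueli and Rosner [4] proved distributed synthesis undecidable, and Finkbeiner and Schewe [5] characterised the decidable architectures by the absence of information forks. There, the processes observe different parts of the play. Here, everybody observes all of it.

**Multiple objectives.** Chen, Forejt, Kwiatkowska, Simaitis and Wiltsche [6] proved achievability undecidable for *deterministic* strategies, and left the randomised case open. It is decidable for stopping games with two objectives [7], the achievable set can be approximated [8], and qualitative variants have been studied [9]. To our knowledge, the general problem had remained open.

**Borrowed ideas.** Bertrand's announcement is standard in secret-key agreement [10], and the splitting of beliefs goes back to Aumann and Maschler [11]. Exact expectation objectives were studied in [12]. Counters have been encoded in probabilities for Nash equilibria [13] and, using extreme points of convex sets, for PCTL [14]. Singular matrices are known to be products of projections [15].

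### 1.3 Structure of the paper

Section 2 fixes the model. Section 3 proves Theorem 2, where the main idea appears in its simplest form. Section 4 shows how to make a team hold a secret of a prescribed shape. Section 5 proves Theorem 1, and Section 6 gives examples and open problems.

## 2 Definitions

We write $[q]=\{1,\dots,q\}$, and $\|\cdot\|$ for the $\ell_1$ norm and its operator norm. For $m\in\mathbb R_{\ge0}^q$, we write $|m|=\sum_k m_k$. A *projection* is a linear map $T$ with $T^2=T$. All sets of rolls and all strategies are Borel.

### 2.1 Dice

A *dice structure* consists of a finite team, a finite set $\Delta$ of dice, and for each die the set of team players who see it, called its *access set*. A *roll* is a uniformly random point of $\Omega=[0,1]^\Delta$. A set of players *shares a die* if it is contained in an access set.

A *fork* consists of a nonempty set $B$ of players, called the *committee*, and two further players, Ada and Claude, such that:

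- $B\cup\{\text{Ada}\}$ shares a die;
- $B\cup\{\text{Claude}\}$ shares a die;
- $W=B\cup\{\text{Ada},\text{Claude}\}$ does not share a die.

**Lemma 3.** *A dice structure that is not separated has a fork.*

*Proof.* Let $p$ belong to two distinct maximal access sets. Their union shares no die. Let $W$ be a minimal subset of this union that contains $p$ and shares no die. Each member of $W$ shares a die with $p$, so $|W|\ge3$. Choose two members other than $p$ as Ada and Claude. By minimality, removing either leaves a set that shares a die. ∎

### 2.2 Games on graphs

A *game* has finitely many states, one of them initial. Some states are *terminal* and carry a rational payoff in $[-1,1]$. At any other state $s$, the team players and the Devil simultaneously choose actions from finite sets. If the team chooses the tuple $\bar a$ and the Devil chooses $b$, the next state is drawn from a rational distribution $\delta(s,\bar a,b)$. Infinite plays pay 0. In a *reachability game*, all payoffs are 0 or 1.

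### 2.3 Strategies and values

A *history* lists all past states and actions. A team player's strategy chooses an action from the history and the rolls of the dice that the player sees. The Devil's strategy chooses an action from the history alone. The dice are rolled once. Rolling them again in every round would change nothing, since one uniform real yields infinitely many independent ones.

For a state $s$ and a set $E\subseteq\Omega$, put
$$V(s,E)=\sup_{\bar\sigma}\inf_\tau\ \mathbb E_s^{\bar\sigma,\tau}[\mathbf 1_E\cdot\text{payoff}],$$
where $\bar\sigma$ ranges over the team's strategies and $\tau$ over the Devil's. The *value* $\mathsf{val}$ is $V(s,\Omega)$ at the initial state.

**Lemma 4.** *We have $|V(s,E)-V(s,E')|\le\mathbb P(E\triangle E')$. Moreover, for non-terminal $s$,*
$$V(s,E)=\sup_{\bar\alpha}\min_b\sum_{\bar a,s'}\delta(s,\bar a,b)(s')\;V\big(s',E\cap\{\bar\alpha=\bar a\}\big),$$
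*where $\bar\alpha$ ranges over the team's strategies for one round.*

*Proof.* The first claim holds because payoffs lie in $[-1,1]$. For the second, the triple $(\bar a,b,s')$ is public, so both sides choose their continuations separately for each such triple. ∎

## 3 Promises that compute

This section proves Theorem 2. Games are turn-based: each non-terminal state belongs to Ada, to the Devil, or to chance. Both players may randomise.

We first work with stopping games whose terminal payoffs are vectors in $\mathbb Q^3$. Let $\mathsf{Ach}(s)$ be the set of vectors $\xi$ for which Ada has a strategy from $s$ with expected payoff *exactly* $\xi$ against every strategy of the Devil.

### 3.1 Keeping a promise

A family of sets $A(s)\subseteq\mathbb R^3$ *justifies* $\xi$ at $s$ if the relevant condition holds:

- $s$ is terminal, and $\xi$ is its payoff;
- $s$ belongs to the Devil, and $\xi\in A(s')$ for every successor $s'$;
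- $s$ is a chance state with distribution $p$, and $\xi=\sum_{p(s')>0}p(s')\xi_{s'}$ for some $\xi_{s'}\in A(s')$;
- $s$ belongs to Ada, and the previous condition holds for some distribution $p$ on the successors.

**Lemma 5.** *The set $\mathsf{Ach}(s)$ consists of the vectors that $\mathsf{Ach}$ justifies at $s$. If a family of bounded sets $A(s)$ justifies all its own elements, then $A(s)\subseteq\mathsf{Ach}(s)$ for every $s$.*

*Proof.* Suppose that a strategy achieves $\xi$ from $s$. At a Devil state, it achieves $\xi$ after each of his choices. At an Ada or chance state, the Devil can change his behaviour after one successor while keeping it fixed after the others. The conditional expected payoff after each successor of positive probability is therefore independent of his strategy. So $\mathsf{Ach}$ justifies $\xi$.

Now let $A$ justify its elements. Ada maintains a *promise* in $A(s)$, where $s$ is the current state, and moves and updates it according to a fixed justification. Against any strategy of the Devil, the promise is a bounded martingale, and it equals the payoff when the game ends. The expected payoff is thus the initial promise. Applying this to $\mathsf{Ach}$ with one justified vector added gives the remaining inclusion. ∎

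Every rational polytope is of the form $\mathsf{Ach}(s)$: let Ada choose among terminals carrying its vertices. We therefore use polytopes as states. The empty set is obtained by letting the Devil choose between two terminals with different payoffs.

### 3.2 Applying a linear map

Let $\square=[0,1]^2\times\{0\}$.

**Lemma 6.** *Given a state $s$ and a rational $c>0$, one can build an acyclic gadget leading to $s$, whose entry state $\mathsf{scale}_c(s)$ satisfies*
$$\mathsf{Ach}(\mathsf{scale}_c(s))=\{(x,y,0)\in\square:\ (cx,c^2y,0)\in\mathsf{Ach}(s)\}.$$
*A play entering the gadget ends inside it with probability at least $1/2$.*

*Proof.* Let $T$ be a rational projection and $K=[-R,R]^3$. Consider a chance state with two equally likely successors. The first is the polytope $K\cap\ker T$. At the second, the Devil chooses between the polytope $K\cap\operatorname{im}T$ and a state $s'$. Since $\mathbb R^3=\ker T\oplus\operatorname{im}T$, a vector $\xi$ is achievable at the chance state if and only if
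$$2T\xi\in\mathsf{Ach}(s'),\qquad 2T\xi\in K,\qquad 2(\xi-T\xi)\in K.$$

Chain five such gadgets, ending in $s$, for the following assignments on the coordinates $(x,y,w)$:
$$w:=cx/32,\qquad x:=w,\qquad w:=c^2y/32,\qquad y:=w,\qquad w:=0.$$
Each assignment is a projection, because its right-hand side does not involve the coordinate it overwrites. With the five factors of 2, their composition is $(x,y,w)\mapsto(cx,c^2y,0)$.

At the entry state, the Devil chooses between $\square$ and this chain. Finally, take $R$ large enough that the conditions involving $K$ hold for all inputs in $\square$. ∎

### 3.3 Counting on a parabola

Write $\langle x\rangle=(x,x^2,0)$. Call a state *tame* if its achievable set lies in $\{(x,y,0)\in\square:y\ge x^2\}$, and define its *trace* by
$$\mathsf{tr}(s)=\{x\in(0,1]:\langle x\rangle\in\mathsf{Ach}(s)\}.$$

A choice among tame states is tame. If the Devil chooses, its trace is the intersection of their traces. If Ada chooses, its trace is their *union*, because $\langle x\rangle$ is an extreme point of the region $y\ge x^2$. If $s$ is tame, then so is $\mathsf{scale}_c(s)$, and its trace is $\{x\in(0,1]:cx\in\mathsf{tr}(s)\}$.

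For nonempty $F\subseteq\{2,3\}$, let $t_F$ be a state where Ada chooses among the terminal $\langle1\rangle$ and the states $\mathsf{scale}_p(t_F)$, for $p\in F$.

**Lemma 7.** *The state $t_F$ is tame, and its trace consists of the numbers $\prod_{p\in F}p^{-e_p}$ with integers $e_p\ge0$.*

*Proof.* We have $\langle1\rangle\in\mathsf{Ach}(t_F)\subseteq\square$. Let $d\in[0,1]$ be the supremum of the convex function $x^2-y$ on $\mathsf{Ach}(t_F)$. On $\mathsf{Ach}(\mathsf{scale}_p(t_F))$, this function is at most $d/p^2$. Hence $d\le d/4$, so $d=0$ and $t_F$ is tame.

Thus $x\in(0,1]$ lies in the trace if and only if $x=1$ or $px$ lies in the trace for some $p\in F$. This recursion terminates, since the trace is contained in $(0,1]$. ∎

*Proof of Theorem 2.* We reduce from non-halting of deterministic two-counter machines started with empty counters [16]. Name the counters 2 and 3, and encode their values $e_2,e_3$ by $x=2^{-e_2}3^{-e_3}$.

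**Definition of the game.** For each instruction $\ell$, create a state $s_\ell$ where the Devil chooses between $t_{\{2,3\}}$ and the following state.

- For "increment $p$ and go to $\ell'$", it is $\mathsf{scale}_{1/p}(s_{\ell'})$.
- For "if $p$ is zero go to $\ell'$, else decrement it and go to $\ell''$", it is a choice for Ada between two states. One is $\mathsf{scale}_p(s_{\ell''})$. At the other, the Devil chooses between $t_{\{5-p\}}$ and $s_{\ell'}$.
- For "halt", it is the empty set.

Every cycle passes through a gadget of Lemma 6, so the game is stopping. Every $s_\ell$ is tame, since the Devil may move to $t_{\{2,3\}}$. Let $\ell_0$ be the first instruction.

**If $\langle1\rangle\in\mathsf{Ach}(s_{\ell_0})$, the machine does not halt.** Suppose that $x\in\mathsf{tr}(s_\ell)$ encodes the current counters. Then $\ell$ is not "halt". At a test, Lemma 7 shows that $x$ can lie in the trace of the zero branch only if the counter is zero, and in that of the decrement branch only if it is positive. So the code of the next counter values lies in the trace of the next instruction. The claim follows by induction.

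**If the machine does not halt, $\langle1\rangle\in\mathsf{Ach}(s_{\ell_0})$.** For each configuration $(\ell,x)$ of the run, add $\langle x\rangle$ to $\mathsf{Ach}(s_\ell)$. Add also the corresponding vectors at the intermediate states leading to the next configuration. The resulting family is bounded. It justifies its elements, since every exit to a polytope or to a state $t_F$ carries an achievable vector. Lemma 5 applies.

**Four targets.** Choose a rational tetrahedron containing all terminal payoffs. Replace each terminal by a lottery over four targets, with its barycentric coordinates as probabilities. Take the barycentric coordinates of $\langle1\rangle$ as thresholds. The four reachability probabilities sum to 1, and so do the thresholds. The thresholds are therefore met exactly when the original expected payoff is $\langle1\rangle$. ∎

## 4 Votes, keys and audits

A dicey game has a single objective, so the vector must be stored elsewhere. We store it in the distribution of a secret. The difficulty is that the team may prefer to create some other correlation, or to accept a small loss now for a gain later.

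Fix a fork, and give the players outside $W$ a single action at every state. Put $n=|W|$ and $\eta=1/(4n+2)$. Write $\Omega=X\times Y\times Z$, where:

- $X$ collects the dice seen by the whole committee and by Ada;
- $Y$ collects the other dice seen by the whole committee;
- $Z$ collects the remaining dice.

In a roll $(x,y,z)$, Claude sees nothing of $x$, Ada sees nothing of $y$, and each coordinate of $z$ is hidden from some committee member.

A *rectangle* is a set $X'\times Y'\times Z$, possibly empty. A *key* is a disjoint union $E=R_1\cup\dots\cup R_q$ of $q=13$ rectangles. Its *weight vector* is $m=(\mathbb P(R_k))_{k\in[q]}$. For a map $\kappa:[q]\to[q]$, the relabelled vector $\kappa m$ has entries $(\kappa m)_j=\sum_{\kappa(k)=j}m_k$.

### 4.1 Speaking with one voice

**Lemma 8.** *Let $\omega_0,\dots,\omega_r$ be independent, and let $f_1,\dots,f_r$ be functions of them with finite range, such that $f_j$ does not depend on $\omega_j$. If the $f_j$ are all equal except with probability $\varepsilon$, then they all equal some function $g(\omega_0)$ except with probability at most $(2r+1)\varepsilon$.*

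*Proof.* Replace $\omega_1,\dots,\omega_r$ by independent copies, one at a time. The $j$th replacement leaves $f_j$ unchanged, so it changes $f_1$ with probability at most $2\varepsilon$. Hence, for some fixed values of the copies, the function $g(\omega_0)=f_1(\omega_0,\omega'_1,\dots,\omega'_r)$ differs from $f_1$ with probability at most $2r\varepsilon$. Add the probability $\varepsilon$ of disagreement. ∎

A *vote* is a state at which each member of a set $J$ of players names a letter, while the Devil picks an action $b$. If the letters differ, the game ends with payoff $-1$. If they all equal $a$, the game moves to a specified state $s_{a,b}$ with probability $\eta$, and otherwise ends with payoff 0.

**Lemma 9.** *If $s$ is a vote and $E$ is a key, then*
$$V(s,E)\le\eta\,\sup_g\min_b\sum_aV\big(s_{a,b},E\cap\{g=a\}\big),$$
*where $g$ ranges over the letter-valued maps on $E$ that, on each rectangle of $E$,*

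- *depend only on $(x,y)$, if $J=B$;*
- *depend only on $x$, if $J=B\cup\{\text{Ada}\}$;*
- *are constant, if $J=W$.*

*Proof.* Fix a strategy for this round. Let $E_a$ be the part of $E$ where all voters name $a$, and let $\varepsilon$ be the measure of the rest of $E$. The corresponding term in Lemma 4 is
$$-\varepsilon+\eta\min_b\sum_aV(s_{a,b},E_a).$$

Conditionally on a rectangle, $x$, $y$ and the coordinates of $z$ are independent. Each of these on which $g$ may not depend is hidden from some voter. Lemma 8, applied on each rectangle, gives an admissible $g$ with
$$\sum_a\mathbb P\big(E_a\triangle(E\cap\{g=a\})\big)\le2(2n+1)\varepsilon=\varepsilon/\eta.$$
The first part of Lemma 4 concludes the proof. ∎

Let $h:\mathbb R^q\to\mathbb R$ be a minimum of finitely many rational linear forms $h_b$, with coefficients $h_{b,k}\in[-\eta,\eta]$. The state $\mathsf{audit}(h)$ is a vote of $W$ on the letters $[q]$, in which $s_{k,b}$ is terminal with payoff $h_{b,k}/\eta$. By Lemma 9, every key $E$ with weight vector $m$ satisfies
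$$V(\mathsf{audit}(h),E)\le\max_{\kappa:[q]\to[q]}h(\kappa m).\tag{1}$$
If all players of $W$ know which rectangle contains the roll, they obtain $h(m)$ by naming it.

### 4.2 Cutting a key

Put $r_k=k/91$ for $k\in[13]$, so that $\sum_kr_k=1$. Define
$$m^*=(r_k^2)_k,\qquad\rho=|m^*|,\qquad\pi=m^*/\rho=(k^2/819)_k,\qquad h^*(m)=-\tfrac\eta2\big\|m-|m|\pi\big\|.$$

The next lemma says that a set of measure about $\rho$ which nearly passes $\mathsf{audit}(h^*)$ is nearly a key. We will need the error to be linear in the loss.

**Lemma 10.** *There is an integer $C\ge1$, depending only on $n$, with the following property. Let $E$ depend only on $(x,y)$. Suppose that a strategy in $\mathsf{audit}(h^*)$ guarantees $\mathbb E[\mathbf 1_E\cdot\text{payoff}]\ge-L$, and put $\varepsilon=L+|\mathbb P(E)-\rho|$. Then some key $E'$, with weight vector $m$, satisfies*
$$\mathbb P(E\triangle E')+\|m-m^*\|\le C\varepsilon.$$

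*Proof.* Implied constants depend only on $n$. Let $e_k$ be the measure of the part of $E$ where everybody names $k$, and let $d=\mathbb P(E)-|e|$. The strategy guarantees exactly $-d+h^*(e)$. Hence $d=O(\varepsilon)$ and $\|e-m^*\|=O(\varepsilon)$.

Conditionally on $E$, the pair $(x,y)$ and the coordinates of $z$ are independent. Apply Lemma 8 to the committee. We obtain a map $g(x,y)$ such that everybody in $W$ names $g(x,y)$ on $E$, outside a set of measure $O(\varepsilon)$. In particular,
$$\mathbb P(E\cap\{g=k\})=r_k^2+O(\varepsilon).$$

Fix a value of $z$ for which the exceptional pairs $(x,y)$ have measure $O(\varepsilon)$. Ada's answer then defines a partition $(X_k)$ of $X$, and Claude's defines a partition $(Y_k)$ of $Y$. Put
$$R_k=X_k\times Y_k\times Z,\qquad G_k=E\cap\{g=k\}\cap R_k.$$
Then $\mathbb P(E\setminus\bigcup_kG_k)=O(\varepsilon)$ and $\mathbb P(G_k)=r_k^2+O(\varepsilon)$. Since $|\sqrt t-r_k|\le|t-r_k^2|/r_k$, the Cauchy–Schwarz inequality gives
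$$1-O(\varepsilon)\le\sum_k\sqrt{\mathbb P(G_k)}\le\sum_k\sqrt{\mathbb P(R_k)}=\sum_k\sqrt{\mathbb P(X_k)\mathbb P(Y_k)}\le1.$$
As $G_k\subseteq R_k$, it follows that $\mathbb P(R_k\setminus G_k)=O(\varepsilon)$ for every $k$. Take $E'=\bigcup_kR_k$. ∎

## 5 Algorithms and their limits

### 5.1 Upper bounds

**Lemma 11.** *For every dice structure, the problem $\mathsf{val}>t$ for reachability games is in $\Sigma^0_1$. For stopping reachability games, the problem $\mathsf{val}\ge t$ is in $\Pi^0_1$. For separated structures, the value is a computable algebraic number.*

*Proof.* Let $v_N$ be the value for winning within $N$ rounds. Against a fixed team strategy, the probability of doing so increases with $N$, and is continuous on the compact space of the Devil's strategies. The infimum over his strategies therefore commutes with the limit, and $\mathsf{val}=\sup_Nv_N$.

The $N$-round game is a one-shot dicey game whose actions are deterministic $N$-round plans. Values of one-shot dicey games are computable algebraic numbers [1, Sections 4 and 5], which gives the first claim. In a stopping game, $\mathsf{val}-v_N$ is at most the largest probability of lasting more than $N$ rounds. This bound is computable and tends to 0, which gives the second.

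In a separated structure, keep one die for each maximal access set; it can simulate the dice with smaller access sets. If $E$ is a product of one set per die, then so is each $E\cap\{\bar\alpha=\bar a\}$. Induction as in Lemma 4 shows that the $N$-round value on such a set is $\mathbb P(E)v_N(s)$, where $v_{N+1}=F(v_N)$ and
$$F(v)(s)=\max_\mu\min_b\sum_{\bar a,s'}\mu(\bar a)\,\delta(s,\bar a,b)(s')\,v(s').$$
Here $\mu$ ranges over products of one distribution per maximal access set, players without dice act deterministically, and $F(v)(s)$ is the payoff when $s$ is terminal.

The map $F$ is monotone, continuous and semialgebraic. The value vector is thus its least nonnegative fixed point, which quantifier elimination over the reals computes. ∎

### 5.2 The reduction

We start from a classical problem on matrix products (cf. [17]).

**Lemma 12.** *The following problem is $\Sigma^0_1$-hard. Given rational $6\times6$ matrices $M_1,\dots,M_N$, a rational vector $u_0$ and a rational linear form $f$, is there a word $w=i_1\cdots i_j$, possibly empty, with $f(M_wu_0)>0$? Here $M_w=M_{i_j}\cdots M_{i_1}$.*

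*Proof.* Take Post's correspondence problem with a prescribed first pair [18], over the digits $\{1,2\}$. Read the two current words as integers $\alpha,\beta$ in base 3. Appending a pair acts affinely on $(\alpha,\beta)$, hence linearly on $(1,\alpha,\beta,\alpha^2,\alpha\beta,\beta^2)$. Let $u_0$ describe the first pair, and take $f=1-2(\alpha-\beta)^2$. ∎

We build two versions of a game. In the *team version*, the team chooses the word. In the *Devil version*, the Devil chooses it, and we replace $f$ by $-f$.

Multiplying $M_i$, $u_0$ or $f$ by positive rationals does not affect the problem. Put $\gamma=10^{-4}$, and assume that $\|M_i\|\le1/4$ and $\|u_0\|\le\gamma/16$.

**The register.** For $\xi\in\mathbb R^{12}$, let $\hat\xi=(\xi,-\sum_k\xi_k)\in\mathbb R^{13}$. Define the probability vector
$$c=\pi-\widehat{(u_0,u_0)}.$$
It satisfies $c_1\ge10\gamma$ and $c_{k+1}-c_k\ge10\gamma$. The *register* $\xi(m)$ of a weight vector $m$ consists of the first twelve coordinates of $m-|m|c$. It is linear in $m$, with $\|\xi(m)\|\le2|m|$ and $\xi(m^*)=\rho\,(u_0,u_0)$.

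We act on registers by the projections
$$P_i(u,v)=(u,M_iu),\qquad Q(u,v)=(v,v).$$

**Nodes.** The main states of the game are called *nodes*.

- The node $\mathsf{hub}$ has successors $\mathsf{cash},\mathsf p_1,\dots,\mathsf p_N$. The node $\mathsf{cash}$ is a leaf.
- The *split node* $\mathsf p_i$ has projection $P_i$ and main successor $\mathsf q_i$.
- The split node $\mathsf q_i$ has projection $Q$ and main successor $\mathsf{hub}$.
- Each split node also has its own *side leaf*.

For a split node with projection $T$, put $L_s=T$ at its side leaf and $L_s=I-T$ at its main successor. Put $L_s=0$ at all other nodes. The *penalty* at a node $s$ is
$$\mathsf{pen}_s(m)=\max\big\{0,\ \|m-|m|c\|-\gamma|m|\big\}+\|L_s\xi(m)\|.$$
It is a maximum of finitely many rational linear forms. Choose a rational $\theta\in(0,\eta]$ such that the forms of every $4\theta\,\mathsf{pen}_s$ have coefficients in $[-\eta,\eta]$. Put $\lambda=\theta\gamma/4$, and scale $f$ so that its coefficients lie in $[-\lambda,\lambda]$.

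**Intended values.** Let $\operatorname{opt}$ mean $\sup$ in the team version and $\inf$ in the Devil version. Define $U_{\mathsf{cash}}(u,v)=f(u)$, put $U_s=0$ at side leaves, and let
$$U_{\mathsf{hub}}(u,v)=\lambda\eta\ \operatorname{opt}_w\,(\lambda^3\eta^3/4)^{|w|}f(M_wu).$$
At a split node $s$ with projection $T$ and main successor $s_1$, put $U_s=\frac{\lambda\eta}2\,U_{s_1}\circ T$. Then
$$U_{\mathsf{hub}}=\lambda\eta\operatorname{opt}_{s'}U_{s'},$$
where $s'$ ranges over the successors of the hub.

Each $U_s$, and each $U_{s_1}\circ T$, is a supremum or infimum of linear forms with coefficients in $[-\lambda,\lambda]$. These functions are therefore $\lambda$-Lipschitz, and at $\xi(m)$ their absolute value is at most $2\lambda|m|$.

**Transitions.** A leaf $s$ is the state $\mathsf{audit}(U_s\circ\xi-\theta\,\mathsf{pen}_s)$. Any other node $s$ moves to $\mathsf{audit}(-4\theta\,\mathsf{pen}_s)$ with probability $1-\lambda$, and to the following vote with probability $\lambda$.

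- At the hub, in the team version, $W$ votes on a successor. In the Devil version, $W$ has a single letter, and the Devil picks the successor.
- At a split node, $B\cup\{\text{Ada}\}$ votes on $a\in\{0,1\}$, and the Devil picks $b=\pm1$. With probability $1/2$, the state $s_{a,b}$ ends the game with payoff $b(2a-1)$. Otherwise it moves to the side leaf if $a=0$, and to the main successor if $a=1$.

**The opening.** The initial state is a vote of $B$ on $a\in\{0,1\}$, in which the Devil picks $b=\pm1$. With probability $1/2$, the state $s_{a,b}$ ends the game with payoff $b(a-\rho)$. Otherwise:

- if $a=0$, the game ends with payoff 0;
- if $a=1$, it moves to the hub with probability $\lambda_0=1/(2C)$, and to $\mathsf{audit}(h^*)$ with probability $1-\lambda_0$.

The construction is effective. Every cycle contains a vote, so the game is stopping.

**Proposition 13.** *The value of this game is $\frac{\eta\lambda_0}{2}\,U_{\mathsf{hub}}(\xi(m^*))$.*

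The next two subsections prove the two inequalities.

### 5.3 The team can obtain the intended value

From a die shared with Ada, the committee reads a label $K$ with distribution $(r_k)$, together with infinitely many independent uniform reals. From a die shared with Claude, it reads an independent label $K'$ with the same distribution. It announces 1 exactly when $K=K'$, which has probability $\rho$. In that event, all of $W$ knows $K$, and the weights of its values are $m^*$.

In every audit, everybody names $K$. At a split node with projection $T$, current weights $m$ and register $\xi$, put
$$m^1=\tfrac{|m|}2c+\widehat{T\xi},\qquad m^0=\tfrac{|m|}2c+\widehat{\xi-T\xi}.$$
Using a fresh uniform real, the voters announce 1 with probability $m^1_K/m_K$. After the announcement $a$, the weights are $m^a$.

We check that these weights are positive and incur no penalty. At the hub, we maintain a register $(u,u)$ with $16\|u\|\le\gamma|m|$; this holds initially. During a loop through $\mathsf p_i$ and $\mathsf q_i$, the new registers are
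$$(u,M_iu),\qquad(0,u-M_iu),\qquad(M_iu,M_iu),\qquad(u-M_iu,0).$$
Each satisfies $\|\hat\xi\|\le4\|u\|\le\gamma|m|/4$, and belongs to a weight vector of total mass at least $|m|/4$. Each also lies in the kernel of the relevant $L_s$. So all weights are positive and all penalties vanish. Back at the hub, the mass is $|m|/4$ and $\|M_iu\|\le\|u\|/4$, so the invariant is preserved.

The payoffs $b(2a-1)$ and $b(a-\rho)$ have expectation zero. Only the leaf $\mathsf{cash}$ therefore contributes to what the team guarantees. If the choices at the hub spell a word $w$ and then select $\mathsf{cash}$, the guarantee is
$$\tfrac{\eta\lambda_0}2\,\lambda\eta\,(\lambda^3\eta^3/4)^{|w|}f(\rho M_wu_0).$$
An infinite word gives 0, which is the limit of these terms. This proves the lower bound in both versions.

### 5.4 The team cannot obtain more

In an audit, the team may relabel its key. The distinct entries of $c$ make this useless. Call $m$ *central* if $\|m-|m|c\|<2\gamma|m|$. A central vector has no zero entry.

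**Lemma 14.** *If permutations $\kappa_0,\kappa_1$ satisfy $\|c-\frac12(\kappa_0c+\kappa_1c)\|<5\gamma$, then both are the identity. Consequently, if $m$ and $\kappa m$ are both central, then $\kappa$ is the identity.*

*Proof.* Otherwise, let $k$ be the least label moved by either permutation. Both $(\kappa_0c)_k$ and $(\kappa_1c)_k$ are at least $c_k$, and one is at least $c_k+10\gamma$, a contradiction. For the consequence, $\kappa m$ has no zero entry, so $\kappa$ is a permutation, and $\|c-\kappa c\|<4\gamma$. ∎

Define
$$\Phi_s(m)=\max_{\kappa:[q]\to[q]}\big[U_s(\xi(\kappa m))-\theta\,\mathsf{pen}_s(\kappa m)\big].$$
This function is positively homogeneous, 1-Lipschitz, and invariant under permutations of $m$.

If $\kappa m$ is not central, its penalty is at least $\gamma|m|$, so the bracket is at most $(2\lambda-\theta\gamma)|m|=-2\lambda|m|$. With Lemma 14, this yields
$$\Phi_s(m)\le U_s(\xi(m))\ \text{ if $m$ is central},\qquad\Phi_s(m)\le-2\lambda|m|\ \text{ if $m$ has a zero entry}.\tag{2}$$

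**Lemma 15.** *For every node $s$ and every key $E$ with weight vector $m$, we have $V(s,E)\le\Phi_s(m)$.*

*Proof.* Let $\chi\ge0$ be the least number such that $V(s,E)\le\Phi_s(m)+\chi|m|$ for all nodes and keys. It is finite, since $V$ and $\Phi_s$ are at most $|m|$ in absolute value. We prove the same inequality with $\lambda\chi$ in place of $\chi$, which forces $\chi=0$.

For leaves, it follows from (1). Let $s$ be another node, assume $|m|>0$, and choose $\kappa$ minimising $\mathsf{pen}_s(\kappa m)$. Write $s^{\mathrm v}$ for the vote at $s$. By (1),
$$V(s,E)\le-2\theta\,\mathsf{pen}_s(\kappa m)+\lambda V(s^{\mathrm v},E).\tag{3}$$
If $\kappa m$ is not central, the right-hand side is at most $-\theta\,\mathsf{pen}_s(\kappa m)-3\lambda|m|$, which is at most $\Phi_s(m)$.

Otherwise $\kappa$ is a permutation. Renumber the rectangles so that it is the identity and $m$ is central. By (3), it suffices to prove
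$$\lambda V(s^{\mathrm v},E)\le U_s(\xi(m))+\lambda\chi|m|.\tag{4}$$

**The hub.** In the Devil version, (4) follows from Lemma 9 and the first part of (2).

In the team version, Lemma 9 lets us assume that the vote is constant on each rectangle. If it is the same on all rectangles, the first part of (2) applies again. Otherwise the vote divides $E$ into keys whose weight vectors each have a zero entry. By the second part of (2), their values of $\Phi$ sum to at most $-2\lambda|m|\le\max_{s'}U_{s'}(\xi(m))$. In both cases, (4) follows.

**A split node.** Let $T$ be its projection, $s_0$ its side leaf and $s_1$ its main successor. By Lemma 9, we may assume that the vote depends only on $x$ on each rectangle. It then divides $E$ into two keys, with weight vectors $m^0+m^1=m$. The Devil's best choice of $b$ costs the team the imbalance $d=\big||m^0|-|m^1|\big|$. So (4) will follow from
$$-d+\Phi_{s_0}(m^0)+\Phi_{s_1}(m^1)\le U_{s_1}(T\xi(m)).\tag{5}$$

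By homogeneity, assume $|m|=1$. Let $\kappa_a$ attain the maximum in $\Phi_{s_a}(m^a)$, and put $p_a=\mathsf{pen}_{s_a}(\kappa_am^a)$. If $d+p_0+p_1\ge\gamma$, the left-hand side of (5) is at most $2\lambda-\theta\gamma=-2\lambda$, and (5) holds. Otherwise,
$$\sum_{a}\|\kappa_am^a-c/2\|\le\gamma+p_0+p_1+d<2\gamma.$$
The entries of $c/2$ are at least $5\gamma$, so both $\kappa_a$ are permutations. As $m$ is central,
$$\big\|c-\tfrac12(\kappa_0^{-1}c+\kappa_1^{-1}c)\big\|<4\gamma,$$
and both are the identity by Lemma 14. Now $\xi(m)=\xi(m^0)+\xi(m^1)$ gives
$$\|\xi(m^1)-T\xi(m)\|=\|(I-T)\xi(m^1)-T\xi(m^0)\|\le p_1+p_0.$$
Since $U_{s_0}=0$ and $U_{s_1}$ is $\lambda$-Lipschitz with $\lambda\le\theta$, inequality (5) follows. ∎

*Proof of Proposition 13.* Only the upper bound remains. Lemma 9, applied to the opening, gives
$$\mathsf{val}\le\tfrac\eta2\sup_E\Big[-|\mathbb P(E)-\rho|+(1-\lambda_0)V(\mathsf{audit}(h^*),E)+\lambda_0V(\mathsf{hub},E)\Big],$$
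where $E$ ranges over the sets that depend only on $(x,y)$.

Fix such a set and a strategy in the audit, and let $-L\le0$ be exactly what this strategy guarantees. Take $\varepsilon$, $E'$ and $m$ from Lemma 10. With this strategy, the first two terms in the bracket sum to at most $-\varepsilon/2$. By Lemmas 4 and 15, and by (2) applied to the central vector $m^*$,
$$V(\mathsf{hub},E)\le\Phi_{\mathsf{hub}}(m)+\mathbb P(E\triangle E')\le U_{\mathsf{hub}}(\xi(m^*))+C\varepsilon.$$
Since $\lambda_0C=1/2$, the bracket is at most $\lambda_0U_{\mathsf{hub}}(\xi(m^*))$. ∎

*Proof of Theorem 1.* Lemma 11 gives part 1 and the upper bounds in part 2. A structure that is not separated has a fork by Lemma 3, so Proposition 13 applies.

In the team version, the value is positive exactly when the instance of Lemma 12 has a solution. In the Devil version, it is nonnegative exactly when the instance has none. Finally, replace each terminal payoff $r$ by a lottery that wins with probability $(1+r)/2$. This gives stopping reachability games, and moves the threshold from 0 to $1/2$. ∎

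In the Devil version, the strategy of Section 5.3 attains the value. Hence the threshold problem as phrased in [1], which asks for a strategy guaranteeing at least $t$, is undecidable too.

## 6 Examples and open problems

**Small teams.** With two team players, every dice structure is separated. With three, there are two undecidable patterns up to renaming and redundant dice: the path from the introduction, and the triangle of [1].

**Large teams.** Suppose that every $h$ out of $n$ players share a die, and no larger set does. The threshold problem is decidable for $h=1$ and $h=n$, and undecidable for every $h$ in between. In particular, hiding each die from just one player suffices when $n\ge3$.

**What remains open.** By the proof of Lemma 11, values of stopping dicey games can be approximated to any precision. We do not know whether this holds for all reachability games, nor whether almost-sure winning is decidable in the presence of a fork. For stopping games with multiple reachability objectives, [7] and Theorem 2 leave only the case of three targets.
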